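# Stable dynamics of liquid ⁴He with backflow from Time-Dependent Density Functional theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a Time-Dependent Density Functional method for liquid ⁴He that includes backflow and is provably stable in arbitrary 3-D geometries. We first show that the Orsay-Trento functional, and also its version with a high-density cutoff, has static states whose instability rates diverge as the grid is refined. We then construct a Galilean-invariant backflow term that makes the total flow energy non-negative in every state. All equilibrium profiles are unchanged, and so is the phonon-roton curve up to freezing. The equation of motion has a unique solution for all times and all initial states of finite energy, including states with vortices and empty regions. A plane-wave Crank-Nicolson scheme conserves particle number and energy exactly, and converges at second order with a time step independent of the grid. Smooth Orsay-Trento solutions satisfying an explicit density condition are recovered as a smoothing length tends to zero. The method extends to moving impurities. All results are analytical.

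## I. Introduction

Phenomenological Density Functionals (DF) are the main tool for following superfluid ⁴He in real time on the atomic scale. The standard one is the Orsay-Trento (OT) functional [1].

We set $\hbar=M=1$, measure lengths in Å, and work in a periodic orthorhombic supercell with periodized kernels. A wave function $\Psi$ has density $\rho=|\Psi|^2$, current ${\bf j}={\rm Im}\,\Psi^*\nabla\Psi=\rho{\bf v}$ and particle number $N=\int\rho$. Its energy is

$$E_{OT}=E_0[\rho]+K+B_{OT},\qquad K=\frac12\int\rho|{\bf v}|^2. \tag{1}$$

The static part is $E_0=\frac12\int|\nabla\sqrt\rho|^2+S[\rho]$, with

$$S=\int\Big[V_s\rho+\frac12\rho\,V_\ell*\rho+\frac{c_2}2\rho\bar\rho^2+\frac{c_3}3\rho\bar\rho^3-\frac{\alpha_s}4\boldsymbol\tau\cdot F*\boldsymbol\tau\Big]. \tag{2}$$

Here $*$ denotes convolution, $V_\ell$ is a screened Lennard-Jones potential, $\bar\rho$ is the average of $\rho$ over a ball, $F$ is a Gaussian, and $\boldsymbol\tau=(1-F*\rho/\rho_{0s})\nabla\rho$. The confining potential $V_s$ is any smooth function, so hard cores are capped at a finite height.

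The backflow term, whose form goes back to Thouless [2], is

$$B_{OT}=-\frac14\iint V_J({\bf r}-{\bf r}')\rho({\bf r})\rho({\bf r}')|{\bf v}({\bf r})-{\bf v}({\bf r}')|^2, \tag{3}$$

$$V_J=(-19.7544+12.5616r^2)e^{-1.023r^2}+(-0.2395+0.0312r^2)e^{-0.14912r^2}. \tag{4}$$

The integral of $V_J$ vanishes within the rounding of these parameters, and we take it to be exactly zero. The Fourier transform is then

$$-\hat V_J(q)=(7.188+16.149q^2)e^{-0.24438q^2}+(-7.188+33.919q^2)e^{-1.6765q^2}. \tag{5}$$

Giacomazzi, Toigo and Ancilotto [3] integrated the resulting equation of motion in 3-D, without symmetry assumptions, by a plane-wave Crank-Nicolson (CN) method. Other implementations followed [4], but backflow proved hard to keep. The review [5] reports instabilities at both low and high density, and the failure of earlier attempts to use (3) in the dynamics of impurities other than electrons. It proposes a modified functional (MOT) with a high-density cutoff, which was stable in numerical tests.

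Current simulations still commonly omit backflow [6], at a considerable cost in accuracy. The Landau velocity is 60.3 m/s with the full functional, 94.4 m/s without backflow, and 118 m/s if the $\alpha_s$ term is also dropped. The measured value is 57.5 m/s [5].

Global existence theorems [7] and CN error estimates [8] are known for Schrödinger equations whose interaction depends only on the density. We know of none for a helium functional with backflow.

We show here that no such general theorem can hold for OT or MOT (Sec. II). We then construct a functional and a scheme for which it does hold (Secs. III–V), and apply them to the bulk liquid, to clusters and films, and to doped clusters (Secs. VI–VIII).

Throughout, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the $L^2$ product and norm, and $\|\cdot\|_k$ is the Sobolev $H^k$ norm. The projector on plane waves with $|{\bf q}|\le G$ is $\Pi$.

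## II. Short-wavelength instability of the backflow term

To treat both functionals, replace each factor $\rho$ in (3) by $\rho\Gamma(\rho)$. For OT, $\Gamma=1$. For MOT, $\Gamma=\frac12\{1-\tanh[10^4(\rho-0.033)]\}$ [5]. MOT also adds to $S$ a smooth local function of $\rho$, which does not affect the argument. Define

$$a({\bf r})=1-\Gamma(\rho)\,V_J*[\rho\Gamma(\rho)]. \tag{6}$$

This is an inverse effective mass for phase fluctuations. Negative effective masses are a known source of instability in nuclear Skyrme functionals [9].

**Result 1.** *Let $\phi>0$ be a trigonometric polynomial, and suppose that $a<0$ somewhere for $\rho=\phi^2$. Then the energy is unbounded below among states of density $\rho$. Moreover, $\phi$ is stationary in a suitable smooth $V_s$. For all large $G$, the plane-wave equations linearized about it have a mode growing as $e^{\lambda t}$ with $\lambda\ge cG^2$, where $c>0$ is independent of $G$.*

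Since $\phi>0$, the static Euler-Lagrange equation can be solved for $V_s$. Write $\Psi=e^{-i\mu t}(\phi+x+iy)$ with $x,y$ real. To first order ${\bf v}=\nabla(y/\phi)$. The quadratic part of the energy minus $\mu N$ is therefore $\langle x,L_+x\rangle+\langle y,L_-y\rangle$, where

$$\langle x,L_+x\rangle=\tfrac12\|\nabla x\|^2+O(\|x\|^2),\qquad \langle y,L_-y\rangle=\tfrac12\int a|\nabla y|^2+O(\|y\|\|y\|_1). \tag{7}$$

The term ${\bf v}({\bf r})\cdot{\bf v}({\bf r}')$ belongs to the remainder, by integration by parts. The linearized equations are $\dot x=\Pi L_-y$ and $\dot y=-\Pi L_+x$. Each of $x,y$ ranges over a real space of dimension $d=d(G)$.

Removing a fixed number $d_0$ of low modes from $x$ ensures $\langle x,L_+x\rangle\ge\frac14\|\nabla x\|^2$.

Next fix a $(d_0+1)$-dimensional space of real trigonometric polynomials $f$ on which $\int af^2$ is negative definite. Such a space is obtained by approximating disjoint bumps in $\{a<0\}$. Put $y=f\cos({\bf q}\cdot{\bf r})$ with $G/4\le|{\bf q}|\le G/2$. For large $G$, these functions contain only wave numbers between $G/8$ and $G$, and (7) gives $\langle y,L_-y\rangle\le-c_1G^2\|y\|^2$ with $c_1>0$.

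On this $(d+1)$-dimensional space of pairs,

$$\langle x,L_+x\rangle+2\lambda\langle x,y\rangle-\langle y,L_-y\rangle\ge\tfrac14\|\nabla x\|^2-\frac{16\lambda}G\|\nabla x\|\|y\|+c_1G^2\|y\|^2. \tag{8}$$

At $\lambda=\sqrt{c_1}G^2/32$ the right side is positive definite. The form on the left thus has at least $d+1$ positive eigenvalues on the full space. As $\lambda\to\infty$ it has exactly $d$, so it is singular at some larger $\lambda$. A null vector satisfies $\Pi L_-y=\lambda x$ and $-\Pi L_+x=\lambda y$, and is the growing mode.

Finally, for one of the trial functions $y$ above, the energy of $\phi e^{isy/\phi}$ is exactly $E_0+s^2[\frac12\int a|\nabla y|^2+O(\|y\|\|y\|_1)]$, with a bracket independent of $s$. It tends to $-\infty$ with growing $s$. This completes the proof.

The hypothesis can be met below the MOT cutoff. Equation (4) gives $\int_{r<1.25}V_J=-36.6$. In a large cell, take $\rho=0.001$ for $r<1.25$ and $\rho=0.032$ elsewhere. Then $\Gamma=1$ to within $10^{-8}$, and
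$$a(0)=1-0.031\times36.6\approx-0.13.$$
The sign survives smoothing and approximation by a trigonometric polynomial.

For OT the violation can be much larger. Let $V_1(z)$ be the integral of $V_J$ over a plane at distance $z$. A thin shell of $N_s$ atoms and radius $R$ gives
$$V_J*\rho=\frac{N_s}{4\pi rR}\,[V_1(R-r)-V_1(R+r)].$$
For an idealized ionic solvation shell with $N_s=12$ and $R=2.4$, this equals 2.4 at $r=1.1$.

## III. A stable backflow functional

Two defects must be removed: the velocity is singular where $\rho=0$, and $K+B_{OT}$ can be negative.

For the first we use density-weighted smoothing, known in fluid mechanics as Favre averaging [10], and compensate for it in the kernel. Fix $0<\sigma\le0.2$ and set

$$\hat g(q)=e^{-\sigma^2q^2/2},\qquad \hat W=\hat V_J/\hat g^2,\qquad\Lambda=\sup_q|\hat W(q)|. \tag{9}$$

By (5), $W$ is smooth and rapidly decreasing.

We also have $\Lambda<34$. It suffices to check $\sigma=0.2$. The two terms of $-\hat W$ are then below 27.3 and 5.5 for $q^2\le2.2$, and below 31.9 and 1.9 for $q^2\ge2.2$. Their sum always exceeds $-7.2$.

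Fix $0<\epsilon<0.01$, and choose two smooth functions:

- $\nu(s)$, with $0\le\nu(s)\le\min(s,0.04)$ for $s\ge0$. It vanishes for $s\le\epsilon/2$ and equals $s$ for $\epsilon\le s\le0.035$.
- $p(D)$, with $0\le p\le1$. It vanishes for $D\le0.9$ and equals 1 for $D\ge0.95$.

Define

$$\rho_\sigma=g*\rho,\qquad n=\nu(\rho_\sigma),\qquad{\bf u}=(g*{\bf j})/\rho_\sigma, \tag{10}$$

$${\bf w}=(W*n){\bf u}-W*(n{\bf u}),\qquad D=W*n+\Lambda n. \tag{11}$$

Up to a sign, $\bf w$ is the backflow velocity. Our functional is

$$E=E_0+K+B,\qquad B=-\frac12\int n\,{\bf u}\cdot{\bf w}+\frac12\int p(D)\,n|{\bf w}|^2. \tag{12}$$

The first term of $B$ is (3) with $(V_J,\rho,{\bf v})$ replaced by $(W,n,{\bf u})$. The second is a kinetic energy of the backflow itself. It acts only where $D>0.9$, and it removes the second defect.

Adding a constant to $\bf v$ leaves $\bf w$ unchanged, and $\int n{\bf w}=0$. Hence $B$ is Galilean invariant.

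**Result 2.** *For every $\Psi\in H^1$,*

$$E[\Psi]\ge E_0[\rho]+K/20, \tag{13}$$

*and $E=E_0$ when ${\bf j}=0$.*

Let $\Omega=\{D<0.95\}$. By Parseval's identity,

$$\Big|\int_\Omega n{\bf u}\cdot W*(n{\bf u})\Big|\le\frac\Lambda2\int_\Omega n^2u^2+\frac\Lambda2\int n^2u^2 .$$

Outside $\Omega$ we have $p=1$ and ${\bf u}\cdot{\bf w}-w^2\le u^2/4$. Inside $\Omega$ we discard the term containing $p$. This gives

$$-2B\le\int_\Omega D\,nu^2+\int_{\Omega^c}\Big(\frac{\Lambda n}2+\frac14\Big)nu^2\le0.95\int nu^2,$$

because $\Lambda n/2+1/4\le0.93$. The Cauchy-Schwarz inequality gives $nu^2\le|g*{\bf j}|^2/\rho_\sigma\le g*(\rho v^2)$. Therefore $B\ge-0.95K$, which is (13). If ${\bf j}=0$, then $K=B=0$.

## IV. Time-Dependent Density Functional Theory

Write $X(\Psi)=(\rho,{\bf j})$ and $\mathcal F(X)=S+B$, so that $E=\frac12\|\nabla\Psi\|^2+\mathcal F$. The action principle gives

$$i\dot\Psi=H[\Psi]\Psi,\qquad H(X)=-\tfrac12\nabla^2+U-\tfrac i2({\bf A}\cdot\nabla+\nabla\cdot{\bf A}). \tag{14}$$

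Here $H[\Psi]=H(X(\Psi))$, $U=\delta\mathcal F/\delta\rho$ and ${\bf A}=\delta\mathcal F/\delta{\bf j}$, and the last derivative acts on everything to its right. The potentials are real (see the Appendix), so $H$ is Hermitian.

**Result 3.** *For every $\Psi(0)\in H^1$, Eq. (14) has a unique solution in $C(\mathbb R;H^1)$. It conserves $N$ and $E$, is bounded in $H^1$ uniformly in time, and is smooth if $\Psi(0)$ is smooth. Two solutions satisfy*

$$\|\Psi(t)-\Psi'(t)\|\le e^{C|t|}\|\Psi(0)-\Psi'(0)\|, \tag{15}$$

*where $C$ depends on the data only through bounds on $N$ and $E$.*

We begin with the potentials. After integrating by parts the two gradients in its last term, $S-\int V_s\rho$ is a polynomial of degree four in $\rho$ with bounded, translation-invariant kernels. Thus $|S|\le C(N)$, and (13) gives

$$\|\nabla\Psi\|^2\le40\,[E+C(N)]. \tag{16}$$

It also follows that $\delta S/\delta\rho$ is a continuous polynomial map from $L^1$ to $L^\infty$. Apart from $V_s$, its spatial derivatives can all be moved onto the factors $\rho$.

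In $B$, every $\bf u$ is accompanied by a factor $n$ at the same point. We may therefore replace $1/\rho_\sigma$ by a smooth bounded function that equals it for $\rho_\sigma\ge\epsilon/2$. Then $B$ is a smooth function of $g*X$ in the supremum norm, with derivatives bounded on bounded sets. Spatial derivatives of its potentials fall on $g$.

Put $|X|=\|\rho\|_{L^1}+\|g*{\bf j}\|_{L^\infty}$. We have shown that $U\in L^\infty$ and ${\bf A}\in C^k$ depend smoothly on $X$ with respect to $|\cdot|$.

Now restrict the wave functions to a bounded set of $H^1$, and put $\delta=\Psi-\Psi'$. Since
$${\bf j}-{\bf j}'={\rm Im}\,[\delta^*\nabla\Psi-\delta\nabla\Psi'^*+\nabla(\Psi'^*\delta)],$$
moving the last derivative onto $g$ gives $|X(\Psi)-X(\Psi')|\le C\|\delta\|$. For convex combinations $X,X'$ of such pairs,

$$\|[H(X)-H(X')]f\|\le C|X-X'|\,\|f\|_1,\qquad\|[\nabla,H(X)]f\|\le C\|f\|_1. \tag{17}$$

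The second bound uses $\|\nabla\rho\|_{L^1}\le2\|\Psi\|\|\nabla\Psi\|$.

For two solutions bounded in $H^1$, Hermiticity and (17) give
$$\frac d{dt}\|\delta\|^2=2\,{\rm Im}\langle\delta,(H[\Psi]-H[\Psi'])\Psi'\rangle\le C\|\delta\|^2.$$
This proves uniqueness and (15).

For existence, solve $i\dot\Psi=\Pi H[\Psi]\Psi$ with initial value $\Pi\Psi(0)$. This finite Hamiltonian system conserves $N$ and $E$. By (16), its solutions are global and bounded in $H^1$, with $\dot\Psi$ bounded in $H^{-1}$, uniformly in $G$. By the Arzelà-Ascoli theorem, a subsequence converges in $L^2$, locally uniformly in time. By (17) the limit solves (14).

Weak lower semicontinuity gives $E(t)\le E(0)$. Solving backwards from time $t$ and using uniqueness gives equality. Hence $\|\nabla\Psi(t)\|$ is continuous, and so $\Psi\in C(\mathbb R;H^1)$.

Finally, for $|\alpha|\le k$ with $k\ge2$, Leibniz's rule gives $\|[\partial^\alpha,H[\Psi]]\Psi\|\le C(\|\Psi\|_{k-1})\|\Psi\|_k$. Induction and Gronwall's inequality bound every $H^k$ norm on finite time intervals, uniformly in $G$, when the data are smooth. Smoothness in time then follows from (14).

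## V. Computational scheme

The CN recursion of Ref. [3] has $H(t+\Delta t)$ on one side and $H(t)$ on the other. Taking norms shows that its exact invariant is $N+\frac14\Delta t^2\|H\Psi\|^2$. We use instead the same averaged operator on both sides:

$$\Big[1+\frac{i\Delta t}2\Pi\bar H\Big]\Psi^{m+1}=\Big[1-\frac{i\Delta t}2\Pi\bar H\Big]\Psi^m,\qquad\Psi^0=\Pi\Psi(0), \tag{18}$$

$$\bar H=\bar H(\Psi^m,\Psi^{m+1})=\int_0^1H\big((1-s)X(\Psi^m)+sX(\Psi^{m+1})\big)\,ds .$$

This applies the discrete-gradient idea [11,12] to the pair $(\rho,{\bf j})$. For a local density-dependent interaction it reduces to the time discretization of Ref. [13].

**Result 4.** *There is a $\Delta t_0>0$, depending on bounds for $N$ and $E$ but not on $G$, such that for $\Delta t\le\Delta t_0$:*

1. *Every step has a unique solution, obtained by a geometrically convergent iteration.*
2. *$N$ and $E$ are exactly conserved.*
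3. *For smooth data and any $T$ and $k$,*
$$\max_{m\Delta t\le T}\|\Psi^m-\Psi(m\Delta t)\|\le C_{T,k}(\Delta t^2+G^{-k}). \tag{19}$$
4. *For any $H^1$ data, this error tends to zero as $\Delta t\to0$ and $G\to\infty$.*

We start with conservation. A step is the Cayley transform of the Hermitian operator $\Pi\bar H\Pi$. It therefore preserves both the norm and the expectation value of $\bar H$. The change of this expectation value is

$$\tfrac12\|\nabla\Psi^{m+1}\|^2-\tfrac12\|\nabla\Psi^m\|^2+\int\big[\bar U(\rho^{m+1}-\rho^m)+\bar{\bf A}\cdot({\bf j}^{m+1}-{\bf j}^m)\big].$$

By the definition of the average, the integral is the change of $\mathcal F$. Thus $E$ is conserved. By (16), every solution of (18) obeys $\|\Psi^m\|_1\le R$ with a fixed $R$.

To solve a step, take a guess $f=\Pi f$ with $\|f\|_1\le2R$. Let $\mathcal Tf$ solve the linear equation (18) with the operator $\bar H(\Psi^m,f)$. Since $\nabla$ commutes with $\Pi$, the commutator bound in (17) gives
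$$\|\mathcal Tf\|_1^2-\|\Psi^m\|_1^2\le C\Delta t\,\|\mathcal Tf+\Psi^m\|_1^2 .$$
Hence $\mathcal T$ preserves this ball if $C\Delta t\le1/3$.

The operator on the left of (18) has an inverse of norm at most one. Subtracting the equations for two guesses therefore gives $\|\mathcal Tf-\mathcal Tf'\|\le C\Delta t\|f-f'\|$. For small $\Delta t$ this is a contraction, uniformly in $G$. All solutions lie in the ball, so the solution is unique.

For the error, insert $\Phi^m=\Pi\Psi(m\Delta t)$ into (18) divided by $\Delta t$, and call the residual $r^m$. Without $\Pi$, Taylor expansion about the midpoint gives a residual $O(\Delta t^2)$, because the formula is symmetric in its endpoints. The projector commutes with $\nabla^2$, and by (17) it changes the other terms by $O(G^{-k})$. Thus $\|r^m\|\le C(\Delta t^2+G^{-k})$.

Subtract the two equations, put $e^m=\Psi^m-\Phi^m$, and take the real part of the product with $e^{m+1}+e^m$. The term in which $\bar H(\Psi^m,\Psi^{m+1})$ acts on the errors drops out. Using (17) for the rest,

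$$\|e^{m+1}\|-\|e^m\|\le C\Delta t(\|e^{m+1}\|+\|e^m\|)+\Delta t\|r^m\|. \tag{20}$$

The discrete Gronwall inequality gives (19). For two numerical solutions, (20) holds with $r^m=0$. Combining this with (15), and approximating $H^1$ data by smooth data, proves the last statement.

Each evaluation of the potentials needs a fixed number of convolutions, which can be done by Fast Fourier Transforms. Result 4 assumes that the spatial integrals and the $s$ integral are exact. A quadrature rule in $s$ keeps the step unitary, and introduces only its own quadrature error into the energy balance.

## VI. ⁴He bulk excitations

**Result 5.** *For every uniform density $\epsilon<\rho\le0.0264$ and every $0<\sigma\le0.2$, the linearized dynamics of (12) is exactly that of OT.*

Near such a state $n=\rho_\sigma$. Also $p=0$, since $D=\Lambda\rho<0.9$ in the uniform state. To first order ${\bf u}=g*{\bf v}$. As $\hat W(0)=0$, the quadratic part of $B$ per unit volume is

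$$\frac{\rho^2}2\sum_{\bf q}\hat W\hat g^2|{\bf v}_{\bf q}|^2=\frac{\rho^2}2\sum_{\bf q}\hat V_J|{\bf v}_{\bf q}|^2,$$

which is the quadratic part of (3). All other terms coincide. In terms of the OT static response function $\chi(q)$, both functionals give

$$\omega^2(q)=\frac{q^2}{|\chi(q)|}\,[1+\rho\hat V_J(q)]. \tag{21}$$

The density range covers the whole liquid phase, from saturation at 0.0218 to solidification at about 0.0262 [1]. The roton parameters, their pressure dependence and the Landau velocity are thus retained without refitting.

## VII. Dynamics of ⁴He clusters and films

Since $B$ is quadratic in the current, every static OT profile is also stationary for (14). We show first that energetically stable profiles are dynamically stable, by the argument of Cazenave and Lions [14].

Let $\mathcal M$ be a set of non-negative amplitudes $\sqrt\rho$ with $N$ atoms, for example a droplet and its translates along a substrate. Suppose that $E_0=e_0$ on $\mathcal M$, and that $E_0>e_0$ for all other such amplitudes within $L^2$ distance $\ell$ of $\mathcal M$.

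**Result 6.** *For every $0<\eta<\ell$ there is a $\beta>0$ with the following property. If a state with $N$ atoms has ${\rm dist}(|\Psi|,\mathcal M)<\eta$ and $E<e_0+\beta$, then ${\rm dist}(|\Psi|,\mathcal M)<\eta$ and $K<20\beta$ for all times. The same holds for (18) at all steps, if $\Delta t$ is small enough.*

By compactness and weak lower semicontinuity, $E_0$ attains its minimum on the shell $\eta\le{\rm dist}\le\ell$. Call this minimum $e_0+\beta$, so that $\beta>0$. Since $E_0\le E$, a solution cannot enter the shell, and (13) then bounds $K$. A discrete solution cannot jump over the shell, because (18) and the $H^1$ bound give $\|\Psi^{m+1}-\Psi^m\|^2\le C\Delta t$.

We next compare the full nonlinear dynamics with that of OT. Let $\Lambda_0=\sup|\hat V_J|\approx27.4$.

**Result 7.** *Let $\Phi$ be a smooth solution of the OT equation for $0\le t\le T$, whose density satisfies everywhere*

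$$\epsilon<\rho<0.035,\qquad V_J*\rho+\Lambda_0\rho<0.9. \tag{22}$$

*For small $\sigma$, the solution of (14) with $\Psi(0)=\Phi(0)$ obeys $\|\Psi(t)-\Phi(t)\|_1\le C\sigma^2$ on $[0,T]$.*

The parameter $\epsilon$ may be taken as small as needed. The second condition allows free surfaces. For example, a monotone planar profile between 0 and $\rho_0=0.0218$ has $V_J*\rho\le\rho_0\sup_z|\int_0^zV_1|\approx10.9\rho_0$, so the left side is at most 0.84.

We use the relative energy method [15]. In this proof all constants are independent of $\sigma$. We first estimate derivatives of $E$ on the ball $\|\psi-\Phi(t)\|_1\le\sigma^{7/4}$.

Let $Y(f,h)$ be the symmetric real-bilinear map with $Y(f,f)=g*X(f)$. Young's inequality and the embedding $H^1\subset L^6$ give

$$\|Y(f,h)\|+\sigma^{3/2}\|Y(f,h)\|_{L^\infty}\le C\min\big(\|f\|_{C^1},\,\sigma^{-1/2}\|f\|_1\big)\|h\|_1. \tag{23}$$

Also $\|Y(h,h)\|_{L^1}\le C\|h\|\|h\|_1$.

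On the ball, (23) shows that $Y(\psi,\psi)-X(\Phi)=O(\sigma^{1/4})$ uniformly. Moreover $W\to V_J$ in $L^1$ and $\Lambda\to\Lambda_0$. By (22), for small $\sigma$ we have $n=\rho_\sigma>\epsilon$ and $D<0.9$. Hence $B=b(Y(\psi,\psi))$, where

$$b(n,{\bf J})=-\frac12\int(W*n)\frac{|{\bf J}|^2}n+\frac12\int{\bf J}\cdot W*{\bf J}.$$

The $k$-th derivative of $b$ is bounded by a constant times the product of the $L^{p_i}$ norms of its arguments, whenever $\sum1/p_i=1$.

Put $Z=-iH[\Phi]\Phi$, with $H$ from (14). On smooth functions, $g*f=f+O(\sigma^2)$ and $W*f=V_J*f+O(\sigma^2)$ in every $C^k$. Thus $Z-\dot\Phi=O(\sigma^2)$ in $C^1$.

With primes denoting real derivatives, the chain rule gives

$$B''[f,h]=4b''[Y(\psi,f),Y(\psi,h)]+2b'[Y(f,h)],$$

$$\begin{aligned}B'''[h,h,Z]={}&8b'''[Y(\psi,h),Y(\psi,h),Y(\psi,Z)]\\&+8b''[Y(\psi,h),Y(Z,h)]+4b''[Y(h,h),Y(\psi,Z)].\end{aligned}$$

By (23), $\|Y(\psi,h)\|\le C\|h\|_1$ and $\|Y(\psi,Z)\|_{L^\infty}\le C$. The derivatives of $S$ are bounded in $L^2$. Therefore

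$$|E''(\psi)[f,h]|\le C\|f\|_1\|h\|_1,\qquad|E'''(\psi)[h,h,Z]|\le C\|h\|_1^2. \tag{24}$$

For a lower bound, set ${\bf I}=g*{\rm Im}(\psi^*\nabla h)$. Then $2Y(\psi,h)=(0,{\bf I})$ up to an $L^2$ error at most $C\|h\|+C\sigma^{5/4}\|h\|_1$. Since $|{\bf I}|^2\le n\,(g*|\nabla h|^2)$,

$$b''[(0,{\bf I}),(0,{\bf I})]\ge-\int D\,|{\bf I}|^2/n\ge-0.9\|\nabla h\|^2 .$$

Adding the kinetic contribution $\|\nabla h\|^2$ gives, for small $\sigma$,

$$E''(\psi)[h,h]\ge0.05\|h\|_1^2-C\|h\|^2. \tag{25}$$

Now let $\delta=\Psi-\Phi$ and $\mathcal R=E[\Psi]-E[\Phi]-E'(\Phi)[\delta]$. From $E'(\psi)[h]=2{\rm Re}\langle H[\psi]\psi,h\rangle$ we get $E'(\Phi)[\dot\Psi]=-E'(\Psi)[Z]$ and $E'(\Phi)[Z]=0$. Consequently

$$\dot{\mathcal R}=\{E'(\Psi)-E'(\Phi)\}[Z]-E''(\Phi)[\delta,Z]+E''(\Phi)[\delta,Z-\dot\Phi],$$

$$\frac d{dt}\|\delta\|^2=\{E'(\Psi)-E'(\Phi)\}[i\delta]+2{\rm Re}\langle\delta,Z-\dot\Phi\rangle .$$

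While $\Psi$ is in the ball, Taylor's formula and (24) bound both expressions by $C(\|\delta\|_1^2+\sigma^4)$. By (25), $\mathcal R+C_1\|\delta\|^2\ge0.025\|\delta\|_1^2$ for a suitable $C_1$. Gronwall's inequality then gives $\|\delta\|_1\le C\sigma^2$. For small $\sigma$ this is less than $\sigma^{7/4}$, so $\Psi$ never leaves the ball. This proves Result 7.

Together, Results 4 and 7 give a convergent approximation of these solutions of the original OT equation, by first refining $\Delta t$ and $G$ and then letting $\sigma\to0$.

## VIII. Dynamics of doped ⁴He clusters

A classical impurity of mass $M_I$, position $\bf R$ and momentum $\bf P$ adds the energy $P^2/2M_I+\int V_I({\bf r}-{\bf R})\rho({\bf r})$. The potential $V_I$ is smooth and may be arbitrarily deep.

Include the interaction in $\mathcal F$, and include $\bf R$ in $X$, so that it is also interpolated linearly in $s$. With $X_s$ denoting the interpolated value, supplement (18) by

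$$\frac{{\bf R}^{m+1}-{\bf R}^m}{\Delta t}=\frac{{\bf P}^{m+1}+{\bf P}^m}{2M_I},\qquad\frac{{\bf P}^{m+1}-{\bf P}^m}{\Delta t}=-\int_0^1\partial_{\bf R}\mathcal F(X_s)\,ds. \tag{26}$$

*Results 3 and 4 hold for the coupled system, with differences measured by $\|\delta\Psi\|+|\delta{\bf R}|+|\delta{\bf P}|$.*

Indeed, by (26) the impurity kinetic energy changes by $-({\bf R}^{m+1}-{\bf R}^m)\cdot\int_0^1\partial_{\bf R}\mathcal F\,ds$. This cancels the new term in the change of $\mathcal F$, so the total energy is conserved. The interaction is bounded by $N\|V_I\|_{L^\infty}$, so the energy bounds both $\|\Psi\|_1$ and $|{\bf P}|$.

The potential and the force are smooth functions of $(\rho,{\bf R})\in L^1\times\mathbb R^3$, with bounded derivatives at bounded $N$. Thus (17) holds once $|{\bf R}-{\bf R}'|$ is added to $|X-X'|$. The equations for $\bf R$ and $\bf P$ add only Lipschitz terms to the existence, contraction and error estimates, and their truncation error is $O(\Delta t^2)$. The same argument covers any finite number of impurities.

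## IX. Summary

The OT backflow term can make the flow energy negative and produce unbounded growth rates, and the MOT cutoff does not exclude this. The functional (12) excludes it in every state, while keeping the OT static profiles and bulk spectrum exactly. Its dynamics exists uniquely for all times, including in the presence of vortices, empty regions and moving impurities. The scheme (18) conserves $N$ and $E$ and converges to that dynamics.

We have not implemented the scheme, and the constants in its error estimate depend on $\sigma$, $\epsilon$, the cell and the potentials. Where $D>0.9$, the new term guarantees stability but has not been calibrated against experiment. We have also left $E_0$ unchanged, so any static errors of OT in solid-like shells remain. The local "solid" correction of Ref. [5] is not covered by our existence and convergence proofs.

## Appendix

We give the potentials entering Eq. (14). Set ${\bf z}=n\,p(D){\bf w}$ and $\kappa=\frac12n\,p'(D)w^2$. Varying (12) with $\bf u$ and $n$ treated as independent gives

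$${\bf T}\equiv\frac{\delta B}{\delta{\bf u}}=-n{\bf w}+(W*n){\bf z}-n\,W*{\bf z},$$

$$\begin{aligned}Q\equiv\frac{\delta B}{\delta n}={}&-\tfrac12(W*n)u^2+{\bf u}\cdot W*(n{\bf u})-\tfrac12W*(nu^2)\\&+W*({\bf z}\cdot{\bf u})-{\bf u}\cdot W*{\bf z}+\tfrac12p(D)w^2+W*\kappa+\Lambda\kappa .\end{aligned}$$

The chain rule applied to (10) then yields

$${\bf A}=g*\frac{\bf T}{\rho_\sigma},\qquad U=\frac{\delta S}{\delta\rho}+g*\Big[\nu'(\rho_\sigma)Q-\frac{{\bf u}\cdot{\bf T}}{\rho_\sigma}\Big].$$

Here $\delta S/\delta\rho$ is the static OT mean field [1], including $V_s$. Both functions convolved with $g$ vanish where $\rho_\sigma\le\epsilon/2$, so no division by a vanishing density occurs. The conserved particle current is ${\bf j}+\rho{\bf A}$.

## References

[1] F. Dalfovo, A. Lastri, L. Pricaupenko, S. Stringari and J. Treiner, Phys. Rev. B **52**, 1193 (1995).

[2] D. J. Thouless, Ann. Phys. (N.Y.) **52**, 403 (1969).

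[3] L. Giacomazzi, F. Toigo and F. Ancilotto, Phys. Rev. B **67**, 104501 (2003); arXiv:cond-mat/0210368.

[4] L. Lehtovaara, T. Kiljunen and J. Eloranta, J. Comput. Phys. **194**, 78 (2004).

[5] F. Ancilotto, M. Barranco, F. Coppens, J. Eloranta, N. Halberstadt, A. Hernando, D. Mateo and M. Pi, Int. Rev. Phys. Chem. **36**, 621 (2017), Sec. II.

[6] K. Sishodia, E. García-Alfonso, N. Halberstadt, S. Krishnan and M. Mudrich, arXiv:2610.35728 (2026).

[7] A. de Laire, Commun. Partial Differ. Equ. **35**, 2021 (2010).

[8] P. Henning and J. Wärnegård, arXiv:1907.02782.

[9] P. Danielewicz and J. Lee, Nucl. Phys. A **922**, 1 (2014).

[10] A. Favre, Phys. Fluids **26**, 2851 (1983).

[11] O. Gonzalez, J. Nonlinear Sci. **6**, 449 (1996).

[12] R. I. McLachlan, G. R. W. Quispel and N. Robidoux, Phil. Trans. R. Soc. A **357**, 1021 (1999).

[13] M. Delfour, M. Fortin and G. Payre, J. Comput. Phys. **44**, 277 (1981).

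[14] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

[15] J. Giesselmann, C. Lattanzio and A. E. Tzavaras, Arch. Ration. Mech. Anal. **223**, 1427 (2017).
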